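# A Linear-Time Approximation Scheme for the Agreement of Many Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an algorithm that takes $k$ rooted trees on the same $n$ leaves and deletes a nearly minimum number of leaves so that the trees become identical. If one of the trees has at most $d$ children per node, the algorithm runs in time $kn\,(d/\epsilon)^{O(d)}$ and deletes at most $1+\epsilon$ times the optimal number of leaves, in expectation. The other trees may be arbitrary.

For fixed $d$ and $\epsilon$, the running time is linear in the size of the input. Even for binary trees, the best ratio previously known in linear time was $3$, and the classical exact algorithm takes time $O(kn^3)$.

The algorithm chooses $O(n)$ small sets of leaves after seeing only the bounded-degree tree. It learns nothing about the other trees except whether they agree on these sets. The method extends to unrooted trees. It also gives an $O(n\log n)$-time approximation scheme for deleting the fewest points from a planar set so that the rest are in convex position.

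## 1 Introduction

An *agreement set* for trees $T_1,\dots,T_k$ with a common set of $n$ labeled leaves is a set of leaves on which all the trees induce the same subtree. The Maximum Agreement Subtree problem, introduced by Finden and Gordon [13], asks for a largest such set. It is a standard way to reconcile evolutionary trees inferred from different data. The leaves outside the set are the taxa whose placement is unreliable, and one wishes to discard as few as possible.

For two binary trees, the problem can be solved in time $O(n\log n)$ [8]. With more trees it becomes considerably harder. Amir and Keselman [1] showed that it is NP-hard for three trees, but polynomial for any number of trees if one of them has bounded degree $d$. Farach, Przytycka and Thorup [11] and Bryant [4] obtained the running time $O(kn^3+n^d)$. Range searching brings this close to quadratic for a fixed number of binary trees [17], but the saving disappears as $k$ grows.

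A second line of work approximates the number of discarded leaves. Amir and Keselman gave a $4$-approximation, and a sequence of improvements led to the $O(kn)$-time $3$-approximation of Berry, Paul, Guillemot and Nicolas [3]. To our knowledge, no better ratio was known in near-linear time for an arbitrary number of trees, even if all of them are binary.

**Our Contribution.** We show that when one tree has bounded degree, every fixed ratio greater than $1$ can be achieved in linear time. Our algorithm is randomized, runs in worst-case time $kn\,(d/\epsilon)^{O(d)}$, and has expected approximation ratio $1+\epsilon$ (Section 3).

The degree restriction cannot be dropped, since the problem is then APX-hard for three trees [15]. Moreover, the exact problem is W[1]-hard when parameterized by degree [14]. Under standard assumptions, approximation is therefore necessary to remove $d$ from the exponent of $n$.

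Our guarantee concerns the number of discarded leaves. It implies additive error at most $\epsilon n$ for the size of the agreement set, but it gives no multiplicative guarantee for that size when almost all leaves must be discarded.

In Section 4 we extend the result to unrooted trees. We also apply the method to finding a largest subset of $n$ planar points in convex position, for which the classical algorithm takes time $O(n^3)$ [7, 9] (see also [10]). We approximate the number of discarded points within $1+\epsilon$ in time $\epsilon^{-O(1)}\,n\log n$.

**Relationship to Distance to Monotonicity.** When all the trees are caterpillars, the problem amounts to finding a longest chain in a partial order with a known linear extension. Saks and Seshadhri [18] approximate the number of elements outside such a chain within $1+\epsilon$, using polylogarithmically many comparisons per element. They run a dynamic program that forgets states at random.

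We also sparsify a dynamic program, namely the one indexed by pairs of leaves from [4, 11]. The new difficulty is branching: a state must describe where a common ancestor sits in all $k$ trees. We do so with a constant number of states per node, on average.

**Related Work on Sampling at Many Scales.** Sampling at geometrically decreasing rates and joining nearby samples is the basis of the reliable spanners of Buchin, Har-Peled and Oláh [5, 6]; see also Filtser and Le [12]. Our links are built in the same way. A reliable spanner preserves paths between most surviving vertices, whereas we need to preserve every edge of the tree induced by the survivors. Charging the damage done by an unlucky random pivot to individual errors, and summing the charges over scales, appears in Kuszmaul's analysis of block alignment for edit distance [16].

## 2 Technical Overview

Let $T=T_1$ be the bounded-degree tree, and let $A$ be an unknown optimal agreement set. A dynamic program can assemble the subtree induced by $A$ from the bottom up. It faces two expensive choices.

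**Locating Nodes in the Other Trees.** To describe where a branching node $v$ lies in every tree, it suffices to name two leaves of $A$ whose lowest common ancestor is $v$. Trying all pairs produces quadratically many states. We instead draw a few random *pivots* from each subtree hanging off a heavy path of $T$, and use only pairs of pivots.

If none of a subtree's $R$ pivots lies in $A$, the analysis gives up that subtree. The expected loss is at most $1/R$ times the number of leaves that $A$ already discards there. A discarded leaf may lie in $\log n$ of these subtrees, but in only one at each scale $2^i$. Taking $R\approx i^2/\epsilon$ at scale $2^i$ makes its total charge $O(\epsilon)$. Since there are at most $n/2^i$ subtrees at this scale, the number of pivots remains linear.

**Joining Consecutive Nodes.** Two nodes that are adjacent in the induced tree may be far apart in $T$, so there are quadratically many possible edges. However, the leaves that hang off between them are all discarded by $A$. If there are about $2^i$ such leaves, we can afford to discard about $\epsilon 2^i/i^2$ more. This lets us stretch the edge until both ends belong to the tree induced by a sparse random sample.

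Stretching an edge may merge it with others and create a longer one. We therefore repair the scales in increasing order, using fresh randomness for each. Scale $i$ multiplies the expected number of discarded leaves by $1+O(\epsilon/i^2)$, and the product of these factors is $1+O(\epsilon)$.

The proof has two parts:

- The first constructs the pivots and the permitted edges. It concerns a single tree and an arbitrary set of leaves.
- The second shows that the restricted dynamic program returns an agreement set. The pivots need not belong to the returned set, which allows the two kinds of loss to be analyzed separately.

## 3 Agreement Among Many Trees

In this section, trees are rooted, internal nodes have at least two children, and the leaf set is $L$, with $|L|=n\ge2$. A node counts as lying below itself, and $L(v)$ is the set of leaves below $v$. We work on a word RAM that can draw a uniform random integer in constant time.

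**Definition 3.1.** For $A\subseteq L$, the *restriction* $T|A$ is the tree formed by the nodes $\operatorname{lca}(a,b)$, for $a,b\in A$, under the ancestor order of $T$. The set $A$ is an *agreement set* if $T_1|A,\dots,T_k|A$ are the same leaf-labeled tree. We write $\operatorname{cost}(A)=n-|A|$, and $\mathrm{opt}$ for the least cost of an agreement set.

Every subset of an agreement set is an agreement set. Our main result is the following.

**Theorem 3.2.** *Let $0<\epsilon\le1$, and suppose that each node of $T_1$ has at most $d$ children. There is a randomized algorithm that runs in time $kn\,(d/\epsilon)^{O(d)}$ and returns an agreement set $X$ with*
$$\mathbb E[\operatorname{cost}(X)]\le(1+\epsilon)\,\mathrm{opt}.$$

Since $\operatorname{cost}(X)-\mathrm{opt}$ is nonnegative, Markov's inequality shows that a run with parameter $\epsilon/2$ has cost at most $(1+\epsilon)\,\mathrm{opt}$ with probability at least $1/2$. Taking the best of $t$ runs reduces the failure probability to $2^{-t}$.

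**Corollary 3.3.** *Given $k$ permutations of $n$ symbols, one can find in time $kn\,\epsilon^{-O(1)}$ a common subsequence that omits at most $1+\epsilon$ times the minimum number of symbols, in expectation.*

*Proof.* Prepend a new symbol $s$ to each permutation, and turn it into a binary caterpillar with $s$ at the bottom. A common subsequence together with $s$ is an agreement set. Conversely, an agreement set has the same order in all the permutations, except possibly for its first two elements. Removing its first element in $T_1$ therefore leaves a common subsequence of the original permutations. ∎

From now on, write $T=T_1$. Nodes, leaf sets and lowest common ancestors refer to $T$ unless another tree is specified.

A *skeleton* for $T$ consists of a nonempty set of *pivots* $P(v)\subseteq L(v)$ for each node $v$, and a set of *links* $(u,v)$, each with $u$ strictly below $v$. A set $A$ is *linked* if every edge of $T|A$ is a link. An *$m$-pattern* is a sequence $(v_1,p_1),\dots,(v_m,p_m)$ such that $p_s\in P(v_s)$ and the set $\{v_1,\dots,v_m\}$ is connected by links. Repetitions are allowed.

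We reduce Theorem 3.2 to the following problem.

- **The Sparse Linking Problem:** Given $T$ and $\epsilon$, construct a random skeleton with two properties.

  **(Coverage)** For each fixed $A\subseteq L$, there is a linked set $A'\subseteq A$, depending on the skeleton, such that every node of $T|A'$ has a pivot in $A$ and
  $$\mathbb E[\operatorname{cost}(A')]\le(1+\epsilon)\operatorname{cost}(A).$$

  **(Sparsity)** For every outcome and every $m$, there are at most $n\,(md/\epsilon)^{O(m)}$ $m$-patterns.

The skeleton is constructed without knowledge of $A$, and the set $A'$ is used only in the analysis. Subsection 3.1 solves this problem, and Subsection 3.2 gives the reduction.

### 3.1 The Sparse Linking Problem

**Theorem 3.4.** *Algorithm 1 solves the Sparse Linking Problem in time $O(dn/\epsilon^2)$.*

Order the leaves by a depth-first traversal, so that each $L(v)$ is an interval. At each internal node, designate one child with the most leaves as *heavy* and the others as *light*. A light node $c$ has *scale* $i$ if $2^i\le|L(c)|<2^{i+1}$. A light node has at most half as many leaves as its parent, so light nodes of the same scale have disjoint leaf sets.

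**Definition 3.5.** Let $u$ lie strictly below $v$, and let $c$ be the child of $v$ with $u$ below it. The *gap* of $(u,v)$ is the set $L(c)\setminus L(u)$.

A gap is a union of at most two intervals. For $0\le i\le\lfloor\log_2n\rfloor$, put
$$R_i=\left\lceil\frac{30(i+1)^2}{\epsilon}\right\rceil,\qquad q_i=\left\lceil\frac{2^i}{R_i}\right\rceil .$$
Then $\sigma:=\sum_i1/R_i\le\epsilon/18$.

To draw a *$q$-sample*, split the leaves into consecutive blocks of length $q$, padding the last block with dummies. Choose one uniformly random position in each block, independently, and ignore any chosen dummy.

> **Algorithm 1: Constructing the Skeleton**
>
> 1. For each light node $c$, of scale $i$, draw $R_i$ independent uniform leaves from $L(c)$.
> 2. For each internal node $v$, let $P(v)$ consist of the leaves drawn for its light children. For each leaf $v$, let $P(v)=\{v\}$.
> 3. For $i=0,\dots,\lfloor\log_2n\rfloor$:
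>    - Let $S_i$ be the union of two independent $q_i$-samples.
>    - Create a *level-$i$ link* $(u,v)$ whenever $u$ and $v$ are nodes of $T|S_i$, $u$ is strictly below $v$, and the gap of $(u,v)$ has fewer than $2^{i+1}$ leaves.

All random choices are independent. We first bound the loss caused by the pivots.

**Lemma 3.6.** *Fix $A\subseteq L$. Obtain $A_0$ from $A$ by removing $L(c)$ for every light node $c$ whose drawn leaves all miss $A$. Then*
$$\mathbb E[\operatorname{cost}(A_0)]\le(1+\sigma)\operatorname{cost}(A).$$
*Moreover, for every $A'\subseteq A_0$, each node of $T|A'$ has a pivot in $A$.*

*Proof.* Let $c$ have scale $i$, and put $\alpha=|A\cap L(c)|/|L(c)|$. The expected number of leaves removed on account of $c$ is at most
$$\alpha|L(c)|(1-\alpha)^{R_i}=\alpha(1-\alpha)^{R_i-1}\,|L(c)\setminus A|\le\frac{|L(c)\setminus A|}{R_i}.$$
The inequality holds because $R_i\alpha(1-\alpha)^{R_i-1}$ is a binomial probability. Light nodes of scale $i$ have disjoint leaf sets, so together they contribute at most $\operatorname{cost}(A)/R_i$. Summing over $i$ proves the first claim.

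A leaf of $T|A'$ is its own pivot. An internal node of $T|A'$ has at least two children in $T$ whose leaf sets meet $A'$. One of them is light, and since it was not removed, one of its drawn leaves lies in $A$. ∎

Next we turn to the links. The following observation lets us charge an edge to the leaves in its gap.

**Lemma 3.7.** *The gaps of the edges of $T|A$ are pairwise disjoint subsets of $L\setminus A$.*

*Proof.* Let $(u,v)$ be an edge, and let $c$ be as in Definition 3.5. Then $u=\operatorname{lca}(A\cap L(c))$, so the gap misses $A$.

Let $(u',v')$ be another edge, with corresponding node $c'\ne c$. If $L(c)$ and $L(c')$ are disjoint, so are the gaps. Otherwise we may assume that $c'$ is strictly below $c$. Then $v'$ is a node of $T|A$ below $c$, and hence below $u$. The second gap is thus contained in $L(u)$, which the first gap avoids. ∎

We need one property of $q$-samples.

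**Lemma 3.8.** *In any fixed sequence of distinct leaves, the longest prefix that avoids a $q$-sample has expected length at most $q$.*

*Proof.* If the first $t$ leaves include $t_j$ leaves of block $j$, they avoid the sample with probability $\prod_j(1-t_j/q)\le e^{-t/q}$. The expected length is therefore at most $\sum_{t\ge1}e^{-t/q}\le q$. ∎

The next lemma repairs a single scale, and is the main step of the analysis.

**Lemma 3.9.** *Fix $i$ and a set $A\subseteq L$ that does not depend on $S_i$. Call an edge* long *if its gap has at least $2^i$ leaves, and* short *otherwise. There is a set $A'\subseteq A$, depending on $S_i$, such that:*

1. *Every edge of $T|A'$ is a short edge of $T|A$ or joins two nodes of $T|S_i$.*
2. *$\mathbb E[\operatorname{cost}(A')]\le(1+8/R_i)\operatorname{cost}(A)$.*

*Proof.* If $|A|\le1$, or if $q_i=1$ so that $S_i=L$, take $A'=A$. Otherwise write $q=q_i$, and note that $q\le2^{i+1}/R_i$.

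Let $U=T|A$ and $Z=A\cap S_i$. Call the nodes of $T|Z$ *anchors*. Thus a node of $U$ is an anchor if it is a leaf in $Z$, or if at least two of its children have leaves of $Z$ below them. Every anchor is a node of $T|S_i$.

Cut $U$ at the anchors. This partitions its edges into *cells*, two edges being in the same cell if the path between them passes through no anchor. Each non-anchor node belongs to exactly one cell. We *clear* every cell that contains a long edge, by deleting its non-anchor leaves. Let $A'$ be the set of remaining leaves.

*The edges of $T|A'$.* We determine which nodes of $U$ survive as nodes of $T|A'$.

- Every anchor survives, since $Z\subseteq A'$.
- A non-anchor node of an uncleared cell survives. If it is internal, then below each child there is either a leaf of $Z$ or a leaf of that same cell.
- A non-anchor node of a cleared cell disappears. If it is internal, then at most one child has a leaf of $Z$ below it, and all leaves below the other children belong to the cleared cell.

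Now consider an edge $(u,v)$ of $T|A'$. The interior nodes of the path from $u$ to $v$ in $U$ have disappeared, so they are not anchors, and the path lies in one cell. If that cell is uncleared, the path is a single short edge. If it is cleared, the surviving endpoints $u$ and $v$ must be anchors. This proves the first claim.

*The size of a cell.* Fix an edge $e=(u,v)$ of $U$. We show that its cell has at most $4q$ non-anchor leaves in expectation. Write $S_i=S\cup S'$ for the two independent samples, and call a node of $U$ *marked* if a leaf of $A\cap S$ lies below it.

If $u$ is marked, let $W=\emptyset$. Otherwise, let $W$ be the leaves of $A$ below the highest unmarked node on the path from $u$ to the root. In this case $W$ avoids $S$, is consecutive in the order of $A$, and contains the first leaf $\ell$ of $A\cap L(u)$. Applying Lemma 3.8 to the leaves of $A$ read leftward and rightward from $\ell$ gives $\mathbb E|W|\le2q$.

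Condition on $S$. If no node is marked, then $W=A$ contains all leaves of the cell. Otherwise, let $x$ be the lowest marked node on the path from $u$ to the root, and let $z$ be the first leaf of $A\cap S$ below $x$. Write the path from $z$ to the root of $U$ as $x_0=z,x_1,\dots,x_h$, with $x=x_a$. For $1\le j\le h$, define
$$H_j=A\cap\bigl(L(x_j)\setminus L(x_{j-1})\bigr).$$
These sets partition $A\setminus\{z\}$ and do not depend on $S'$. If $H_j$ meets $S'$, then $x_j$ is an anchor.

Let $y\notin W$ be a non-anchor leaf of the cell of $e$, say with $y\in H_j$. If $j\le a$, the path from $e$ to $y$ passes through $x_a,x_{a-1},\dots,x_j$, so $H_a,H_{a-1},\dots,H_j$ all avoid $S'$. If $j>a$, it passes through $x_{a+1},\dots,x_j$, so $H_{a+1},\dots,H_j$ all avoid $S'$.

Thus $y$ lies in the longest $S'$-free prefix of one of two fixed sequences: the leaves of $H_a,H_{a-1},\dots,H_1$, or the leaves of $H_{a+1},\dots,H_h$. By Lemma 3.8, there are at most $2q$ such leaves in expectation. Adding $W$ gives the bound $4q$.

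By Lemma 3.7, there are at most $\operatorname{cost}(A)/2^i$ long edges. Consequently,
$$\mathbb E|A\setminus A'|\le\frac{4q\operatorname{cost}(A)}{2^i}\le\frac{8\operatorname{cost}(A)}{R_i}.\qquad∎$$

For sparsity, we bound the number of links at each node.

**Lemma 3.10.** *The tree $T|S_i$ has at most $8nR_i/2^i$ nodes. Each is the lower end of $O(R_i)$ level-$i$ links and the upper end of $O(dR_i)$ level-$i$ links.*

*Proof.* There are $\lceil n/q_i\rceil\le2nR_i/2^i$ blocks, each containing at most two leaves of $S_i$. The tree $T|S_i$ has at most $2|S_i|$ nodes, which gives the first bound. Also, an interval of $O(2^i)$ leaves meets $O(R_i)$ blocks, and so contains $O(R_i)$ leaves of $S_i$.

Suppose $u$ has level-$i$ links to $v_1,\dots,v_t$, listed from lowest to highest. For each $s<t$, some leaf of $S_i$ branches off the path above $u$ at $v_s$. These $t-1$ leaves are distinct and lie in the gap of $(u,v_t)$. This gap consists of at most two intervals of total length less than $2^{i+1}$, so $t=O(R_i)$.

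Now fix $v$ and one of its children $c$ in $T$, and count the level-$i$ links $(u,v)$ with $u$ below $c$. If $|L(c)|<2^{i+2}$, only $O(R_i)$ nodes of $T|S_i$ lie below $c$. Otherwise each such $u$ has $|L(u)|>|L(c)|/2$, so these nodes lie on one path. The lowest of them has a level-$i$ link to each of the others, and the preceding paragraph bounds their number by $O(R_i)$. There are at most $d$ choices of $c$. ∎

*Proof of Theorem 3.4.* We verify coverage, sparsity and the running time in turn.

*Coverage.* Fix $A$, and let $A_0$ be as in Lemma 3.6. For $i=1,\dots,\lfloor\log_2n\rfloor$, obtain $A_i$ by applying Lemma 3.9 to $A_{i-1}$. This is legitimate because $A_{i-1}$ is independent of $S_i$.

We claim that every edge of $T|A_i$ whose gap has fewer than $2^{i+1}$ leaves is a link. For $i=0$ this holds because $S_0=L$. For $i\ge1$, such an edge is of one of the two kinds in Lemma 3.9. If it is an edge of $T|A_{i-1}$ with gap smaller than $2^i$, it is a link by induction. If it joins two nodes of $T|S_i$, it is a level-$i$ link.

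At the last stage $2^{i+1}>n$, so the final set $A'$ is linked. By Lemma 3.6, every node of $T|A'$ has a pivot in $A$. Finally,
$$\mathbb E[\operatorname{cost}(A')]\le(1+\sigma)\prod_i\Bigl(1+\frac8{R_i}\Bigr)\operatorname{cost}(A)\le e^{\epsilon/2}\operatorname{cost}(A)\le(1+\epsilon)\operatorname{cost}(A).$$

*Sparsity.* Define the *rank* of a node as the largest $i$ such that it belongs to $T|S_i$ or has a light child of scale $i$. At most $9nR_i/2^i$ nodes have rank $i$. By Lemma 3.10, there is a bound $M_i=O(d(i+1)^3/\epsilon)$ on both the number of pivots and the number of links at any node of rank at most $i$.

Consider an $m$-pattern, and let $w$ be a node of it with the largest rank, say $i$. A walk along links from $w$, of at most $2m$ steps, visits exactly the nodes of the pattern. Given $w$, there are therefore at most $(M_i+1)^{2m}$ possible node sets. Each gives at most $m^m$ sequences of nodes, with at most $M_i^m$ choices of pivots. The number of patterns is at most
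$$\sum_i\frac{9nR_i}{2^i}\,(M_i+1)^{3m}\,m^m\le n\left(\frac{md}{\epsilon}\right)^{O(m)}\sum_i\frac{(i+1)^{O(m)}}{2^i}=n\left(\frac{md}{\epsilon}\right)^{O(m)}.$$

*Running time.* Drawing the pivots takes time $O(\sum_inR_i/2^i)=O(n/\epsilon)$. After $O(n)$ preprocessing, lowest common ancestors can be found in constant time [2]. Each $S_i$ is generated in sorted order, so $T|S_i$ can be built in time $O(|S_i|)$ from the lowest common ancestors of consecutive samples.

From each node of $T|S_i$, walk upward until the gap becomes too large. Each gap size can be computed in time $O(d)$ from the leaf intervals. By Lemma 3.10, the total time is $O(\sum_idnR_i^2/2^i)=O(dn/\epsilon^2)$. ∎

### 3.2 Reduction to the Sparse Linking Problem

We now run a dynamic program on the skeleton.

**Definition 3.11.** The only *label* of a leaf $v$ is $\{v\}$. A *label* of an internal node $v$ is a pair $\{a,b\}$ with $\operatorname{lca}(a,b)=v$, where $a\in P(v)$ and $b\in P(u)$ for some link $(u,v)$. A *state* is a node together with one of its labels.

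A *rule* for the state $(v,\lambda)$ is a list of states $(u_1,\lambda_1),\dots,(u_r,\lambda_r)$, with $r\ge2$, such that each $(u_s,v)$ is a link and the $u_s$ lie below distinct children of $v$. Its *test set* is $\lambda\cup\lambda_1\cup\dots\cup\lambda_r$. The rule *passes* if its test set is an agreement set.

> **Algorithm 2: Finding an Agreement Set**
>
> 1. Construct a skeleton with Algorithm 1. List all rules and determine which pass.
> 2. For every leaf $v$, set $F(v,\{v\})=1$.
> 3. Process the internal nodes from the bottom up. Set $F(v,\lambda)$ to the maximum of $\sum_sF(u_s,\lambda_s)$ over the passing rules for $(v,\lambda)$, or to $-\infty$ if there are none.
> 4. Choose a state of largest value. Follow maximizing rules down from it, and return the leaves reached.

Although a test set has at most $2d+2$ leaves, the tests certify the entire output. Write $\operatorname{lca}_j$ for the lowest common ancestor in $T_j$.

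**Lemma 3.12.** *If $F(v,\lambda)$ is finite, then the set $X$ reached from $(v,\lambda)$ is an agreement set of size $F(v,\lambda)$. Moreover, $\operatorname{lca}_j(X)=\operatorname{lca}_j(\lambda)$ for every $j$.*

*Proof.* We use induction from the leaves, where the claim is immediate. Let the maximizing rule have states $(u_s,\lambda_s)$ and test set $Y$. Let $X_s$ be the set reached from $(u_s,\lambda_s)$, so that $X=\bigcup_sX_s$.

In $T|Y$, the lowest common ancestor of $\lambda$ is the root, and the sets $\lambda_s$ lie below distinct children of the root. Since the rule passes, the same holds in $T_j|Y$. Hence the node $z=\operatorname{lca}_j(\lambda)$ has distinct children $c_1,\dots,c_r$ in $T_j$, with $\lambda_s$ below $c_s$.

By induction, $\operatorname{lca}_j(X_s)=\operatorname{lca}_j(\lambda_s)$, so $X_s$ also lies below $c_s$. The sets $X_s$ are therefore disjoint. As $r\ge2$, the tree $T_j|X$ consists of the root $z$ with subtrees $T_j|X_1,\dots,T_j|X_r$. By induction, these subtrees do not depend on $j$. ∎

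Conversely, the dynamic program does at least as well as the set supplied by coverage.

**Lemma 3.13.** *Let $A$ be an agreement set. Suppose that $A'\subseteq A$ is linked and that every node of $T|A'$ has a pivot in $A$. Then Algorithm 2 returns at least $|A'|$ leaves.*

*Proof.* Assume that $A'$ is nonempty. We first give each node $v$ of $T|A'$ a label $\lambda_v\subseteq A$. For a leaf, take $\{v\}$.

For an internal node $v$, choose $a\in P(v)\cap A$. The children of $v$ in $T|A'$ lie below distinct children of $v$ in $T$, and there are at least two of them. One of them, say $u$, therefore lies below a different child of $v$ than $a$ does. Choose $b\in P(u)\cap A$. Since $(u,v)$ is a link and $\operatorname{lca}(a,b)=v$, the pair $\lambda_v=\{a,b\}$ is a label.

The children of $v$ in $T|A'$, with their labels, form a rule for $(v,\lambda_v)$. Its test set is contained in $A$, so it passes. By induction, $F(v,\lambda_v)\ge|A'\cap L(v)|$. Taking $v$ to be the root of $T|A'$ completes the proof. ∎

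*Proof of Theorem 3.2.* By Lemma 3.12, the output is always an agreement set. Applying coverage to an optimal agreement set, and then Lemma 3.13, bounds its expected cost by $(1+\epsilon)\,\mathrm{opt}$.

A state is specified by two node–pivot pairs $(v,a),(u,b)$, where for a leaf we repeat the same pair. A state together with a rule is thus specified by a pattern of length at most $2d+2$. We enumerate these by following links from $v$. Every partial sequence in the enumeration is also a pattern, so sparsity bounds both the time and the number of rules by $n\,(d/\epsilon)^{O(d)}$.

The trees $T|Y$ and $T_j|Y$ are equal exactly when, for all $a,b,y\in Y$, they agree on whether $y$ lies below the lowest common ancestor of $a$ and $b$. After $O(n)$ preprocessing of $T_j$, a test set can therefore be checked against $T_j$ in time $O(d^3)$. The remaining steps take time $O(d)$ per rule or state. The total is $kn\,(d/\epsilon)^{O(d)}$. ∎

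**Remark 3.14.** The test sets depend only on $T_1$ and the random choices. Each other tree can be summarized by $n\,(d/\epsilon)^{O(d)}$ bits recording the test sets on which it agrees with $T_1$, and the algorithm needs only the bitwise AND of these summaries. In particular, the trees can be read one at a time, with memory independent of $k$.

## 4 Unrooted Trees and Convex Position

This section treats two problems with no given root. In both, a random choice supplies one.

For unrooted trees, the restriction to $A$ is the minimal subtree connecting $A$, with nodes of degree two suppressed. Agreement sets and their costs are defined as before.

**Theorem 4.1.** *Given $k$ unrooted trees on $n$ leaves, one of which has maximum degree at most $d+1$, one can find an agreement set in time $kn\,(d/\epsilon)^{O(d)}$ whose cost is at most $(1+\epsilon)\,\mathrm{opt}$ with probability at least $2/3$.*

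The second result uses only the links of the skeleton.

**Theorem 4.2.** *Let $Q$ be a set of $n$ points in the plane, no three collinear, and let $\mathrm{opt}$ be the fewest points whose removal leaves a set in convex position. In time $\epsilon^{-O(1)}\,n\log n$, one can find a subset in convex position that omits at most $(1+\epsilon)\,\mathrm{opt}$ points with probability at least $2/3$.*

In both proofs, assume that $n\ge3$ and let $A$ be an optimal set. If $|A|\le\epsilon n/2$, then $n\le(1+\epsilon)\,\mathrm{opt}$ and any feasible output suffices. We may therefore assume that $|A|>\epsilon n/2$.

*Proof of Theorem 4.1.* Choose a uniformly random leaf $z$. Delete it from every tree, and root each tree at the former neighbor of $z$. A set $X$ is an agreement set of the rooted trees exactly when $X\cup\{z\}$ is an agreement set of the unrooted trees.

With probability at least $\epsilon/2$ we have $z\in A$, in which case the two instances have the same optimal cost. Theorem 3.2 with parameter $\epsilon/2$ then succeeds with probability at least $1/2$. Return the best of $O(1/\epsilon)$ independent trials. ∎

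*Proof of Theorem 4.2.* We first guess an edge of the polygon $A$. Choose $o\in Q$ uniformly, and sort the other points counterclockwise around it. Choose $a\in Q\setminus\{o\}$ and $t\in\{1,\dots,\lceil12/\epsilon\rceil\}$ uniformly. Let $b$ be the point $t$ places after $a$ in the cyclic order, and abandon the trial if $b=a$.

Suppose that $o\in A$. The other vertices of $A$ then appear around $o$ in their boundary order. Since $|A|\ge3$, the number of edges not incident to $o$ is $|A|-2\ge|A|/3>\epsilon n/6$. Together these edges advance fewer than $n$ places in the cyclic order, so at least $\epsilon n/12$ of them advance at most $12/\epsilon$ places. Overall, $(a,b)$ is a counterclockwise edge of $A$ with probability $\Omega(\epsilon^3)$.

Keep $b$ and the points strictly to the left of the directed line $ab$. Sort them counterclockwise around $a$ as $p_1=b,p_2,\dots,p_m$, abandoning the trial if $m<2$. Call a subsequence *convex* if every three consecutive terms make a left turn. The points span an angle less than $\pi$ at $a$, so any convex subsequence together with $a$ is in convex position. If the guess is correct, every subset of $X=A\setminus\{a\}$ is a convex subsequence, and $m-|X|\le\mathrm{opt}$.

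Form the caterpillar in which $v_1=p_1$ and, for $j\ge2$, the node $v_j$ has children $v_{j-1}$ and $p_j$. Run Algorithm 1 on it with parameter $\epsilon/2$. For $j<j'$, say that $p_j$ and $p_{j'}$ are *joined* if $(p_j,v_{j'})$ or $(v_j,v_{j'})$ is a link. Consecutive terms of any linked set are joined.

A dynamic program finds the longest convex subsequence whose consecutive terms are joined. Its states are the joined pairs, and its transitions are the left-turning triples formed by two consecutive joined pairs. Each $(p_j,v_j)$ with $j\ge2$ is a level-$0$ link, so the two links underlying any candidate transition extend to a $4$-pattern. By sparsity, the program takes time $n\,\epsilon^{-O(1)}$.

If the guess is correct, coverage gives a linked set $X'\subseteq X$ with $\mathbb E|X\setminus X'|\le(\epsilon/2)\,\mathrm{opt}$. With probability at least $1/2$, the subsequence found, together with $a$, therefore omits at most $(1+\epsilon)\,\mathrm{opt}$ points. Return the best of $O(\epsilon^{-3})$ independent trials, or the empty set if all are abandoned. ∎

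## 5 Conclusion

When one input tree has bounded degree, a linear number of constant-size tests suffices to find a nearly smallest set of leaves whose removal makes all the trees agree. Two questions remain.

- Our analysis requires the samples to be independent of the optimal solution. Can a deterministic algorithm achieve ratio $1+\epsilon$ in linear time?
- A multiplicative guarantee for the size $M$ of the largest agreement set follows by replacing $\epsilon$ with roughly $\epsilon M/n$, which is expensive when $M$ is small. How quickly can $M$ be approximated in that regime?
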